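\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbf P}
\newcommand{\vr}{\varrho}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Boussinesq equations with vertical viscosity alone]{Vertical viscosity alone stabilizes the hydrostatic balance in the 2D Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stably stratified fluid at rest is the basic equilibrium of the Boussinesq system. In the whole plane, the known stability theorems that allow viscosity in only one direction require a second dissipative term in the temperature equation. This paper removes that term. We prove that the hydrostatic balance is globally asymptotically stable under small, smooth and localized perturbations when vertical viscosity is the only dissipation. No symmetry or zero-mean condition is imposed, and the perturbation decays in $L^2$ at the optimal rate $t^{-1/4}$. The mechanism is the damped wave structure created by buoyancy. It passes part of the viscous dissipation to the temperature, and it turns the slowly decaying part of the velocity into a time derivative, which can be removed by a change of unknown.
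\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to show that friction in a single direction, with no diffusion of heat at all, brings a slightly disturbed stratified fluid back to rest. We work with the two-dimensional (2D) Boussinesq system
\begin{equation}\label{B}
\begin{cases}
\p_t U+U\cdot\na U=-\na P+\nu\,\p_{22}U+\Theta\,\mathbf e_2,\qquad x\in\R^2,\ t>0,\\
\p_t\Theta+U\cdot\na\Theta=0,\\
\na\cdot U=0.
\end{cases}
\end{equation}
Here $U$, $P$ and $\Theta$ are the velocity, pressure and temperature, $\nu>0$, and $\mathbf e_2=(0,1)$.

Global regularity is known for several neighbors of \eqref{B}. Without thermal diffusion it holds for full viscosity \cite{Chae,HL} and for horizontal viscosity \cite{DP}. For vertical viscosity it holds if vertical thermal diffusion is added \cite{CW,LT}. Li and Titi \cite{LT} single out the case \eqref{B} as open. For this system, therefore, even the global existence of the perturbed solution is part of any stability question.

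We study solutions near the hydrostatic balance $U=0$, $\Theta=x_2$, $P=x_2^2/2$. The differences $u=U$, $\theta=\Theta-x_2$ and $p=P-x_2^2/2$ solve
\begin{equation}\label{P}
\begin{cases}
\p_t u+u\cdot\na u=-\na p+\nu\,\p_{22}u+\theta\,\mathbf e_2,\\
\p_t\theta+u\cdot\na\theta+u_2=0,\\
\na\cdot u=0,\qquad (u,\theta)(x,0)=(u_0,\theta_0)(x).
\end{cases}
\end{equation}
Writing $(u,\theta,p)(x,t)=(\sqrt\nu\,\tilde u,\sqrt\nu\,\tilde\theta,\nu\tilde p)(x/\sqrt\nu,t)$ reduces \eqref{P} to the case $\nu=1$. We take $\nu=1$ everywhere except in the statement of the main theorem.

The difficulty is visible in the $H^N$ energy estimate. The viscosity controls only $\p_2u$, while $N$ horizontal derivatives of the temperature equation produce
\begin{equation}\label{hard}
\int \p_1u_2\,\p_2\p_1^{N-1}\theta\,\p_1^N\theta\,dx
\qquad\text{and}\qquad
\int \p_1^Nu_2\,\p_2\theta\,\p_1^N\theta\,dx .
\end{equation}
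None of these six factors is controlled by the viscosity. Linear decay does not help directly either. It gives only $t^{-1/2}$ for $\na u$ and $\na\theta$ in $L^\infty$, which would allow the energy to grow like $\exp(c\sqrt t)$.

Our starting point is an idea of Ben Said, Pandey and Wu \cite{BPW}, who treated \eqref{P} with horizontal thermal diffusion added. They observed that the coupling hides a degenerate damped wave equation. They exploited it by solving the temperature equation for $u_2$ and moving the time derivative, so that the thermal diffusion yields a bound on $\p_1u_2$. There is no thermal diffusion to draw on here, but the wave structure survives. Set $V=(u,\theta)$, let $\mathbb P$ be the Leray projection, and put
\[
\PP V=(\mathbb Pu,\theta),\qquad \Pi V=(u,0),\qquad JV=(\theta\mathbf e_2,-u_2).
\]
Then \eqref{P} becomes
\begin{equation}\label{V}
\p_tV=LV-\PP(u\cdot\na V),\qquad L=\p_{22}\Pi+\PP J,
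\end{equation}
and each component $f$ of a solution of the linearized system satisfies
\begin{equation}\label{wave}
\p_{tt}f-\p_{22}\p_tf+\p_{11}\Delta^{-1}f=0 .
\end{equation}
Our first result measures the damping in \eqref{wave}. We write $L(\xi)$ for the symbol of $L$, and
\[
\jp\xi=(1+|\xi|^2)^{\frac12},\qquad \ell(\xi)=\min\{|\xi_1|,|\xi_2|\},\qquad
\sigma(\xi)=\frac{\xi_1^2\xi_2^2}{\xi_1^2+|\xi|^2\xi_2^4}.
\]

\begin{pro}\label{lin}
Let $\xi_1\xi_2\ne0$. Then $\ell(\xi)^2\jp\xi^{-4}\le\sigma(\xi)\le\xi_2^2$. If $W_0=(v_0,\vartheta_0)\in\mathbb C^2\times\mathbb C$ and $\xi\cdot v_0=0$, then $W(t)=(v,\vartheta)(t)=e^{tL(\xi)}W_0$ satisfies
\begin{gather}
e^{-\xi_2^2t}|W_0|\le|W(t)|\le2e^{-\sigma t/5}|W_0|,\label{lin1}\\
|\xi_2|\,|v(t)|\le C\big(|\xi_2|e^{-\xi_2^2t}+\sqrt\sigma\,e^{-\sigma t/5}\big)|W_0|.\label{lin2}
\end{gather}
\end{pro}

The damping vanishes on both axes. Frequencies near $\xi_2=0$ carry buoyancy oscillations, and those near $\xi_1=0$ carry slowly relaxing temperature layers. The symbols of $\p_2u$ and $\p_{12}\theta$ gain a small factor on both families, so these two quantities should behave better than $V$. The next result shows that they govern the nonlinear energy estimate. Define
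\begin{align*}
E&=\|V\|_{H^N}^2,& \mathcal D&=\|\p_2u\|_{H^N}^2+\|\p_{12}\theta\|_{H^{N-3}}^2,\\
M&=\|V\|_{W^{2,\infty}},& K&=\|\p_2u\|_{L^\infty}+\|\p_{12}\theta\|_{L^\infty}.
\end{align*}

\begin{pro}\label{energy}
For each integer $N\ge4$ there are $c_0,C>0$ with the following property. Let $V\in C([0,T];H^N)$ solve \eqref{P}, with $\p_2u\in L^2(0,T;H^N)$ and $M\le c_0$ on $[0,T]$. Then, for $t\le T$,
\begin{equation}\label{en}
E(t)+\int_0^t\mathcal D\,ds\le C\,E(0)\exp\Big(C\int_0^t(K+M^2)\,ds\Big).
\end{equation}
\end{pro}

The point of \eqref{en} is that $M$ enters quadratically. For the linear flow, both $K$ and $M^2$ are $O(t^{-1})$. We prove that these rates persist for the nonlinear flow with no loss, and this gives our main result.

\begin{thm}\label{main}
Let $\nu>0$ and let $N\ge400$ be an integer. There are $\ve_0,C>0$, depending only on $\nu$ and $N$, such that the following holds. If $\na\cdot u_0=0$ and
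\begin{equation}\label{data}
\|(u_0,\theta_0)\|_{H^N}+\|(u_0,\theta_0)\|_{W^{30,1}}\le\ve\le\ve_0,
\end{equation}
then \eqref{P} has a unique global solution $V=(u,\theta)\in C([0,\infty);H^N(\R^2))$. For all $t\ge0$,
\begin{equation}\label{m1}
\|V(t)\|_{H^{N-1}}\le C\ve(1+t)^{-\frac1{5N}},\qquad
E(t)+\int_0^t\mathcal D\,ds\le C\ve^2(1+t)^{C\ve},
\end{equation}
and
\begin{gather}
\|V(t)\|_{H^{10}}\le C\ve(1+t)^{-\frac14},\qquad
\|(\p_2u,\p_{12}\theta)(t)\|_{H^{10}}\le C\ve(1+t)^{-\frac34},\label{m2}\\
\|V(t)\|_{W^{2,\infty}}\le C\ve(1+t)^{-\frac12},\qquad
\|(\p_2u,\p_{12}\theta)(t)\|_{L^\infty}\le C\ve(1+t)^{-1}.\label{m3}
\end{gather}
The rate $\frac14$ is optimal. Indeed, fix a Schwartz pair $(u_*,\theta_*)$ with $\na\cdot u_*=0$ and $\int\theta_*\,dx\neq0$. There is $c>0$ such that, for all small $a>0$, the solution with data $a(u_*,\theta_*)$ satisfies $\|V(t)\|_{L^2}\ge ca(1+t)^{-1/4}$.
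\end{thm}

We have not tried to optimize the numbers $400$ and $30$. Uniform stability is obtained with the loss of one derivative, since \eqref{m1} allows the $H^N$ norm to grow slowly. We make no claim about large data.

The proof uses the wave structure three times. First, a cross term between the vorticity and $\p_1\theta$ produces the dissipation of $\p_{12}\theta$. This is the argument of \cite{BPW} run in the opposite direction, from the velocity to the temperature; cross terms of this kind go back to \cite{SK}.

Second, the identity $u_2=-(\p_t+u\cdot\na)\theta$ lets us cancel the terms \eqref{hard}. We replace $\p_1^N\theta$ by a good unknown, in the spirit of Alinhac \cite{Al}, and weight it by $(1+\p_2\theta)^{-1}$. Energies weighted by the vertical temperature gradient were used earlier in \cite{CCL}.

Third, the transport term is critical for the decay estimates: its Fourier transform is of size about $t^{-1}$ at frequencies that are not damped. The same identity shows that, outside a thin set of frequencies, $u$ is the time derivative of a displacement $Y$ that can be read off from $\theta$. We therefore estimate $V+\PP(Y\cdot\na V)$ in place of $V$. This is a normal form in the sense of Shatah \cite{Sh}, and the remaining quadratic terms gain a factor near both axes. Coupling a slowly growing high norm to decaying low norms is a standard scheme; see, for instance, \cite{GT}.

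The only product estimate that we need to quote is the following inequality of Moser type \cite[Chapter 13, Proposition 3.6]{Ta}.

\begin{lem}\label{moser}
If $f,g\in H^n(\R^2)\cap L^\infty(\R^2)$ and $|\alpha|+|\beta|\le n$, then
\[
\|\p^\alpha f\,\p^\beta g\|_{L^2}\le C\big(\|f\|_{L^\infty}\|g\|_{H^n}+\|g\|_{L^\infty}\|f\|_{H^n}\big).
\]
\end{lem}

We close with the earlier stability results. With full viscosity and no thermal diffusion, the hydrostatic balance was studied in bounded domains \cite{DWZZ}, on the torus \cite{TWZZ} and in a strip \cite{DS}. Velocity damping was treated in \cite{CCL}. On $\R^2$ with vertical viscosity, stability is known if one adds horizontal thermal diffusion \cite{BPW}, thermal damping \cite{LWZ} or vertical thermal diffusion \cite{DW}. The last work, by Du and Wan, is the closest to ours. It needs only $H^2$ data, and it also uses the coupling to build a cubic correction of the energy, but it absorbs the remainders with the dissipation of $\p_2\theta$, which \eqref{P} lacks. Wu, Yan and Zhu \cite{WYZ} used dispersion to treat horizontal viscosity together with horizontal thermal diffusion, for data in $H^{14}\cap W^{3,1}$. Paicu and Zhu \cite{PZ} proved stability for the Navier--Stokes equations with vertical viscosity under a reflection symmetry. In the inviscid case, Jurja and Widmayer \cite{JW} used null structures and normal forms to obtain stability on long finite time intervals. To our knowledge, Theorem \ref{main} is the first global stability theorem for the hydrostatic balance on $\R^2$ with one-directional viscosity and a purely transported temperature.

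Three sections follow. Section \ref{s2} proves Proposition \ref{lin} and derives a bound for Duhamel integrals. Section \ref{s3} proves Proposition \ref{energy}, and Section \ref{s4} proves Theorem \ref{main}.

\section{Proof of Proposition \ref{lin}}\label{s2}

This section works at a fixed frequency $\xi$ off the axes. We first build a Lyapunov function for \eqref{wave}, and then put the result in the form needed for the nonlinear problem.

\begin{proof}[Proof of Proposition \ref{lin}]
The bounds on $\sigma$ follow from
\[
\frac1{\xi_2^2}\le\frac1\sigma=\frac1{\xi_2^2}+\frac{|\xi|^2\xi_2^2}{\xi_1^2}\le\frac{1+|\xi|^4}{\ell(\xi)^2}.
\]
Write $\xi^\perp=(-\xi_2,\xi_1)$, $v=a\,\xi^\perp/|\xi|$ and $r=\xi_1/|\xi|$. The system $W'=L(\xi)W$ reads
\[
a'=-\xi_2^2a+r\vartheta,\qquad \vartheta'=-ra,
\]
and $\sigma=\xi_2^2r^2/(\xi_2^4+r^2)$. Since $(|W|^2)'=-2\xi_2^2|a|^2$, the lower bound in \eqref{lin1} holds.

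Let $\beta=\xi_2^2r/(\xi_2^4+r^2)$ and $A=|W|^2-\beta\operatorname{Re}(a\bar\vartheta)$. We have $|\beta|\le\frac12$, $\beta r=\sigma$ and $\beta^2\xi_2^2\le\sigma$. Hence $\frac34|W|^2\le A\le\frac54|W|^2$, and
\begin{align*}
A'&=-2\xi_2^2|a|^2+\sigma|a|^2-\sigma|\vartheta|^2+\beta\xi_2^2\operatorname{Re}(a\bar\vartheta)\\
&\le-\tfrac12\xi_2^2|a|^2-\tfrac12\sigma|\vartheta|^2\le-\tfrac25\sigma A .
\end{align*}
This gives the upper bound in \eqref{lin1}.

If $\xi_2^2\le|r|$, then $\xi_2^2\le2\sigma$ and \eqref{lin2} follows from \eqref{lin1}. If $\xi_2^2>|r|$, then $r^2/\xi_2^2\le2\sigma$. Solving the equation of $a$ and using \eqref{lin1} and $\sigma\le\xi_2^2$, we get
\[
|a(t)|\le\Big(e^{-\xi_2^2t}+\frac{5|r|}{2\xi_2^2}\,e^{-\sigma t/5}\Big)|W_0|,
\]
which again implies \eqref{lin2}.
\end{proof}

From now on we use the notation
\[
\tau=\tau(t)=(1+t)^{-\frac12},\qquad \vr=\vr(\xi,t)=\ell(\xi)+\tau,\qquad
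\Gamma=\Big(\frac\tau\vr\Big)^{\frac{15}8}.
\]
For $0\le\gamma<\frac18$ and $W=(v,\vartheta)\in\mathbb C^2\times\mathbb C$, we set
\[
\Gamma_\gamma=\Big(\frac\tau\vr\Big)^{\frac{23}8}+\tau^{2-\gamma}\vr^{-\frac{15}8},\qquad
|W|_{\xi,t}=|W|+\frac{|\xi_2|}{\vr}\,|v| .
\]
Note that $\Gamma_\gamma\le2\Gamma$.

\begin{lem}\label{duh}
Let $W$ and $F(s)$ lie in the range of the symbol $\PP(\xi)$.
\begin{enumerate}
\item[(a)] If $0\le s\le t/2$, then $|e^{(t-s)L(\xi)}W|_{\xi,t}\le C\jp\xi^6(\tau/\vr)^3|W|$.
\item[(b)] If $0\le\gamma<\frac18$ and $|F(s)|\le\tau(s)^{2-\gamma}\vr(\xi,s)^{1/8}$ on $[0,t]$, then
\[
\Big|\int_0^te^{(t-s)L(\xi)}F(s)\,ds\Big|_{\xi,t}\le C_\gamma\jp\xi^6\,\Gamma_\gamma .
\]
\end{enumerate}
Here $\tau$, $\vr$ and $\Gamma_\gamma$ without arguments are taken at time $t$.
\end{lem}

\begin{proof}
By Proposition \ref{lin},
\[
|e^{(t-s)L(\xi)}W|_{\xi,t}\le C\sum_{\lambda\in\{\sqrt\sigma,\,|\xi_2|\}}k_\lambda\,|W|,\qquad
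k_\lambda=\Big(1+\frac\lambda\vr\Big)e^{-\lambda^2(t-s)/5}.
\]
Both values of $\lambda$ satisfy $\lambda\le|\xi|$ and $\vr\le\jp\xi^2(\lambda+\tau)$.

Let $s\le t/2$. If $t\le1$, then $k_\lambda\le C\jp\xi$ and $\vr/\tau\le C\jp\xi$, which gives (a). If $t\ge1$, then $t-s\ge\tau^{-2}/4$ and
\[
k_\lambda\le\Big(1+\frac\lambda\tau\Big)e^{-\lambda^2/(20\tau^2)}\le C\Big(\frac\tau{\lambda+\tau}\Big)^3\le C\jp\xi^6\Big(\frac\tau\vr\Big)^3 .
\]

For (b), note that $\vr(\xi,s)\le\tau(s)\vr/\tau$ for $s\le t$. By (a), the interval $[0,t/2]$ contributes at most
\[
C\jp\xi^6\Big(\frac\tau\vr\Big)^{\frac{23}8}\int_0^\infty\tau(s)^{2+\frac18-\gamma}\,ds,
\]
and the integral is finite. On $[t/2,t]$ we have $|F(s)|\le C\tau^{2-\gamma}\vr^{1/8}$, while
\[
\int_{t/2}^tk_\lambda\,ds\le C\Big(1+\frac\lambda\vr\Big)\frac1{(\lambda+\tau)^2}\le C\jp\xi^4\vr^{-2}.
\]
This proves (b).
\end{proof}

\section{Proof of Proposition \ref{energy}}\label{s3}

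This section constructs a functional that is equivalent to $E$ and whose derivative contains neither term of \eqref{hard}. We write $\|\cdot\|$ for the $L^2$ norm and $D_t=\p_t+u\cdot\na$. Since $u$ is Lipschitz, the energy identities below are justified at the $H^N$ level by mollification and Friedrichs' commutator lemma.

\begin{proof}[Proof of Proposition \ref{energy}]
Put
\[
B=(K+M^2)E^{\frac12}+M\mathcal D^{\frac12}.
\]
The letter $G$ denotes any function with $\|G\|\le CB$. By Lemma \ref{moser}, the following products are of this type:
\begin{align}
&\p^\alpha(\p_2u)\,\p^\beta(\na V),&&|\alpha|+|\beta|\le N-1,\label{g1}\\
&\p^\alpha(\p_{11}u_2)\,\p^\beta(\p_{12}\theta),&&|\alpha|+|\beta|\le N-3.\label{g2}
\end{align}
We shall use that $\|f\|_{H^N}^2$ is equivalent to $\|f\|^2+\|\p_1^Nf\|^2+\|\p_2^Nf\|^2$.

We start with the $L^2$ norm and the vertical derivatives. The pressure and the coupling terms drop out of both estimates. Every term of the commutator $[\p_2^N,u\cdot\na]V$ has the form \eqref{g1}. Therefore
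\begin{equation}\label{e1}
\frac12\frac d{dt}\big(\|V\|^2+\|\p_2^NV\|^2\big)+\|\p_2u\|^2+\|\p_2^{N+1}u\|^2\le CBE^{\frac12}.
\end{equation}

Next we turn to the horizontal derivatives. Since $\p_1u_1=-\p_2u_2$,
\[
[\p_1^N,u\cdot\na]V=\sum_{j=1}^N\binom Nj\Big(-\p_1^{j-1}\p_2u_2\,\p_1^{N-j+1}V+\p_1^ju_2\,\p_2\p_1^{N-j}V\Big).
\]
The first product has the form \eqref{g1}, and so does the velocity part of the second. The temperature part of the second has the form \eqref{g2} when $2\le j\le N-1$. Only $j=1$ and $j=N$ remain. With $v=\p_1^Nu$ and $h=1+\p_2\theta$, we obtain
\begin{gather}
D_tv+\na\p_1^Np=\p_{22}v+\p_1^N\theta\,\mathbf e_2+G,\label{ev}\\
D_t\p_1^N\theta+hv_2+N\p_1u_2\,\p_2\p_1^{N-1}\theta=G.\label{et}
\end{gather}

We take $c_0\le\frac12$, so that $\frac12\le h\le\frac32$, and set $b=\p_1\theta/h$. Then $|b|\le CM$. Differentiating the temperature equation once gives
\begin{equation}\label{eh}
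D_th=-h\,\p_2u_2-\p_2u_1\,\p_1\theta,\qquad D_t\p_1\theta=-h\,\p_1u_2+\p_2u_2\,\p_1\theta .
\end{equation}
It follows that $D_tb=-\p_1u_2+2b\,\p_2u_2+b^2\p_2u_1$. Also, $\p_2b=(\p_{12}\theta-b\,\p_{22}\theta)/h$. Hence
\begin{equation}\label{eb}
|D_th|+|D_tb+\p_1u_2|\le CK,\qquad|\p_2b|\le C(K+M^2).
\end{equation}
Applying $\p_2\p_1^{N-1}$ to the temperature equation and using Lemma \ref{moser}, we also have
\begin{equation}\label{em}
\|D_t\p_2\p_1^{N-1}\theta\|\le C\mathcal D^{\frac12}+CME^{\frac12}.
\end{equation}

The good unknown is
\[
\Phi=\p_1^N\theta-Nb\,\p_2\p_1^{N-1}\theta .
\]
By \eqref{et}, \eqref{eb} and \eqref{em},
\begin{align*}
D_t\Phi&=-hv_2+G-N(D_tb+\p_1u_2)\,\p_2\p_1^{N-1}\theta-Nb\,D_t\p_2\p_1^{N-1}\theta\\
&=-hv_2+G .
\end{align*}
We multiply this equation by $\Phi/h$ and \eqref{ev} by $v$. Using the bound on $D_th$, we find
\[
\frac12\frac d{dt}\int\Big(|v|^2+\frac{\Phi^2}h\Big)dx+\|\p_2v\|^2\le N\int b\,v_2\,\p_2\p_1^{N-1}\theta\,dx+CBE^{\frac12}.
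\]
After an integration by parts, the integral on the right equals
\[
-\int(\p_2b\,v_2+b\,\p_2v_2)\,\p_1^{N-1}\theta\,dx,
\]
which is at most $CBE^{1/2}$ by \eqref{eb}. Let
\[
E_0=\|V\|^2+\|\p_2^NV\|^2+\|v\|^2+\int\frac{\Phi^2}h\,dx .
\]
Since $\|\Phi-\p_1^N\theta\|\le CME^{1/2}$, the functional $E_0$ is equivalent to $E$ if $c_0$ is small. Adding \eqref{e1}, we arrive at
\begin{equation}\label{e2}
\frac d{dt}E_0+c\|\p_2u\|_{H^N}^2\le CBE^{\frac12}.
\end{equation}

It remains to recover the dissipation of $\p_{12}\theta$, which appears in $B$. The vorticity $\omega=\p_1u_2-\p_2u_1$ solves
\[
\p_t\omega=\p_{22}\omega+\p_1\theta-\na\times(u\cdot\na u).
\]
Let $I=(\p_2\omega,\p_{12}\theta)$, where $(\cdot,\cdot)$ is the inner product of $H^{N-3}$. Then $|I|\le CE$ and
\begin{align*}
\frac{dI}{dt}={}&\|\p_{12}\theta\|_{H^{N-3}}^2+(\p_2^3\omega,\p_{12}\theta)-(\p_2\omega,\p_{12}u_2)\\
&-(\p_2\na\times(u\cdot\na u),\p_{12}\theta)-(\p_2\omega,\p_{12}(u\cdot\na\theta)).
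\end{align*}
Lemma \ref{moser} gives $\|u\cdot\na V\|_{H^{N-1}}\le CME^{1/2}$. Therefore
\begin{equation}\label{e3}
\frac{dI}{dt}\ge\frac12\|\p_{12}\theta\|_{H^{N-3}}^2-C\|\p_2u\|_{H^N}^2-CBE^{\frac12}.
\end{equation}
For a small fixed $\kappa>0$, the functional $E_0-\kappa I$ is equivalent to $E$. By \eqref{e2}, \eqref{e3} and Young's inequality,
\[
\frac d{dt}(E_0-\kappa I)+c\,\mathcal D\le CBE^{\frac12}\le\frac c2\,\mathcal D+C(K+M^2)E .
\]
Gronwall's inequality now yields \eqref{en}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

This section proves the decay of $K$ and $M$ and combines it with Proposition \ref{energy} in a bootstrap argument. Let
\[
g(\xi,t)=|\xi|^{-\frac18}\jp\xi^{-20}\,\Gamma(\xi,t),\qquad
Z(t)=\operatorname*{ess\,sup}_{\xi\in\R^2}\frac{|\wh V(\xi,t)|_{\xi,t}}{g(\xi,t)} .
\]
The bootstrap assumption is that, for some $\delta\le1$,
\begin{equation}\label{BA}
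Z(t)\le\delta,\qquad\|V(t)\|_{H^N}\le\delta\,\tau^{-\frac13},\qquad0\le t\le T .
\end{equation}
In particular,
\begin{equation}\label{pt}
|\wh V|\le\delta g,\qquad|\xi_2|\,|\wh u|\le\delta\vr g .
\end{equation}
No constant below depends on $T$ or $\delta$ unless this is indicated. We omit the time variable when it is fixed.

We first record how frequencies interact. Let $\xi=\eta+\zeta$, $\eta\wedge\zeta=\eta_1\zeta_2-\eta_2\zeta_1$, and
\[
w=\jp\eta\jp\zeta,\quad\mu=\min\{|\eta|,|\zeta|\},\quad\Lambda=\max\{|\eta|,|\zeta|\},\quad\vr_*=\vr(\eta)+\vr(\zeta).
\]
Observe that $\jp\xi+\Lambda+\vr_*\le Cw$. We split the plane into the cones $\mathcal C_1=\{|\eta_1|\ge|\eta_2|\}$ and $\mathcal C_2=\{|\eta_1|<|\eta_2|\}$. The pair $(\eta,\zeta)$ is called \emph{parallel} if both vectors lie in the same cone, and \emph{transversal} otherwise.

\begin{lem}\label{geo}
For parallel pairs and $0\le c\le1$,
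\begin{gather}
|\eta\wedge\zeta|\le|\eta|\ell(\zeta)+|\zeta|\ell(\eta)\le\Lambda\vr_*,\qquad\vr(\xi)\le\vr_*,\label{par1}\\
\frac{|\eta\wedge\zeta|}{|\eta|}\le2w\Big(\frac{\vr_*}{|\eta|}\Big)^c.\label{par2}
\end{gather}
For transversal pairs,
\begin{equation}\label{tr}
\mu\le\sqrt2\,\big(\vr(\xi)+\vr_*\big).
\end{equation}
\end{lem}

\begin{proof}
For a parallel pair in $\mathcal C_1$ we have $\ell(\eta)=|\eta_2|$ and $\ell(\zeta)=|\zeta_2|$, and \eqref{par1} is immediate. The cone $\mathcal C_2$ is symmetric. Then \eqref{par2} follows from $\ell(\zeta)\le\vr_*^c|\zeta|^{1-c}$ and $\ell(\eta)/|\eta|\le(\vr_*/|\eta|)^c$.

If $\eta\in\mathcal C_1$ and $\zeta\in\mathcal C_2$, then $|\eta|\le\sqrt2(|\xi_1|+\ell(\zeta))$ and $|\zeta|\le\sqrt2(|\xi_2|+\ell(\eta))$. This gives \eqref{tr}, and the other transversal case is symmetric.
\end{proof}

\begin{lem}\label{int}
The following bounds hold uniformly in $\xi,\xi'\in\R^2$ and $t\ge0$, with $\zeta=\xi-\eta$.
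\begin{enumerate}
\item[(a)] For $0\le c<1<q$,
\[
\int_{\R^2}\big(1+|\eta-\xi'|^{-c}\big)\jp\eta^{-2}\Big(\frac\tau{\vr(\eta)}\Big)^qd\eta\le C\tau .
\]
\item[(b)] For $0\le c\le\frac{15}8$,
\[
\int_{\R^2}\big(1+\mu^{-\frac78}\big)w^{-2}\vr_*^c\,\Gamma(\eta)\Gamma(\zeta)\,d\eta\le C\tau^{1+c}.
\]
\item[(c)] For $0\le c_1<\frac78$ and $0\le c_2<1$,
\[
\int_{\text{transversal}}\vr_*^{c_1}\ell(\eta)^{-c_2}\,\Gamma(\eta)\Gamma(\zeta)\,d\eta\le C\tau^{2+c_1-c_2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
On $\mathcal C_1$ the integrand in (a) is at most the product of
\[
(1+|\eta_1-\xi_1'|^{-c})\jp{\eta_1}^{-2}\qquad\text{and}\qquad(1+|\eta_2|/\tau)^{-q}.
\]
These have integrals $O(1)$ and $O(\tau)$. The cone $\mathcal C_2$ is symmetric.

For (b), use $\vr^c\Gamma\le\tau^c$ to get $\vr_*^c\Gamma(\eta)\Gamma(\zeta)\le C\tau^c(\Gamma(\eta)+\Gamma(\zeta))$. Then apply (a) in the variable $\eta$ or $\zeta$.

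For (c), suppose that $\eta\in\mathcal C_1$ and $\zeta\in\mathcal C_2$. Then $\ell(\eta)=|\eta_2|$ and $\ell(\zeta)=|\zeta_1|$, and we may use $(\eta_2,\zeta_1)=\tau(y,z)$ as coordinates. The integral is at most
\[
\tau^{2+c_1-c_2}\iint_{\R^2}(2+|y|+|z|)^{c_1}|y|^{-c_2}(1+|y|)^{-\frac{15}8}(1+|z|)^{-\frac{15}8}\,dy\,dz,
\]
which converges. The other case is symmetric.
\end{proof}

For a function $m(\eta,\zeta)\ge0$ we write $\widetilde m=m\,|\eta|^{-1/8}|\zeta|^{-1/8}$. We call $m$ \emph{admissible} if
\[
\widetilde m\le Cw^3
\begin{cases}
(1+|\xi|^{-\frac18})(1+\mu^{-\frac78})\,\vr_*^{\frac98}&\text{for parallel pairs},\\[2pt]
\mu^{\frac18}+\vr_*^{\frac34}\ell(\eta)^{-\frac58}&\text{for transversal pairs}.
\end{cases}
\]
Since $w^{-17}\le C\jp\xi^{-15}w^{-2}$, Lemma \ref{int}(b), (c) and \eqref{tr} show that an admissible $m$ satisfies
\begin{equation}\label{adm}
\begin{aligned}
\int m(\eta,\zeta)\,g(\eta)g(\zeta)\,d\eta
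&\le C(1+|\xi|^{-\frac18})\jp\xi^{-15}\big(\tau^{\frac{17}8}+\tau^2\vr(\xi)^{\frac18}\big)\\
&\le C|\xi|^{-\frac18}\jp\xi^{-14}\tau^2\vr(\xi)^{\frac18}.
\end{aligned}
\end{equation}

We now define the normal form. Let
\[
\mathcal R=\big\{\eta:\ |\eta_1|<\min\{|\eta_2|,|\eta_2|^{\frac32}\}\big\}\subset\mathcal C_2,
\]
and let $\chi$ be the indicator function of its complement. A point outside $\mathcal R$ either lies in $\mathcal C_1$ or satisfies $|\eta_2|^{3/2}\le|\eta_1|<|\eta_2|<1$. Consequently,
\begin{equation}\label{chi}
\frac{|\eta|}{|\eta_1|}\le C\jp\eta^{\frac12}|\eta|^{-\frac12},\qquad
|\eta_2|\le\ell(\eta)+\ell(\eta)^{\frac23}\qquad(\eta\notin\mathcal R).
\end{equation}
Define an operator $\mathcal T$ from scalars to divergence-free fields, and two new unknowns, by
\[
\wh{\mathcal Tf}(\eta)=-\chi(\eta)\frac{\eta^\perp}{\eta_1}\wh f(\eta),\qquad
Y=\mathcal T\theta,\qquad Q=\PP(Y\cdot\na V).
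\]
Incompressibility gives $\wh u=\eta^\perp\wh u_2/\eta_1$. The temperature equation therefore implies
\[
u-\p_tY=u^{\mathcal R}+\mathcal T(u\cdot\na\theta),\qquad\wh{u^{\mathcal R}}=(1-\chi)\wh u .
\]
Together with \eqref{V}, this yields
\begin{equation}\label{NF}
(\p_t-L)(V+Q)=F:=F_1+F_2+F_3+F_4+F_5,
\end{equation}
where
\begin{align*}
F_1&=-\PP(u^{\mathcal R}\cdot\na V),\\
F_2&=\PP(Y\cdot\na\PP JV)-\PP JQ,\\
F_3&=\PP(Y\cdot\na\p_{22}\Pi V)-\p_{22}\Pi Q,\\
F_4&=-\PP\big(\mathcal T(u\cdot\na\theta)\cdot\na V\big),\\
F_5&=-\PP\big(Y\cdot\na\PP(u\cdot\na V)\big).
\end{align*}

\begin{pro}\label{nf}
Assume \eqref{BA} and $N\ge400$. For $(k,\gamma)=(13,0)$ and for $(k,\gamma)=(26,\frac{25}{208})$,
\begin{equation}\label{Fb}
|\wh F|+\vr\,|\wh Q|\le C\delta^2|\xi|^{-\frac18}\jp\xi^{-k}\tau^{2-\gamma}\vr^{\frac18}.
\end{equation}
\end{pro}

\begin{proof}
We begin with $(k,\gamma)=(13,0)$. We show that each of $|\wh F_1|$, $|\wh F_2|$, $|\wh F_3|$ and $\vr|\wh Q|$ is at most $C\delta^2\int m\,g(\eta)g(\zeta)\,d\eta$ with $m$ admissible, so that \eqref{adm} applies. The frequency $\eta$ always belongs to the advecting field, and
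\[
|\wh u(\eta)\cdot\zeta|=\frac{|\eta\wedge\zeta|}{|\eta|}|\wh u(\eta)|,\qquad
|\wh Y(\eta)\cdot\zeta|=\chi(\eta)\frac{|\eta\wedge\zeta|}{|\eta_1|}|\wh\theta(\eta)| .
\]

\smallskip\noindent\emph{The term $F_1$.}
On $\mathcal R$ we have $|\eta|\le\sqrt2|\eta_2|$ and $\ell(\eta)\le|\eta|^{3/2}$. By \eqref{pt} we may take
\[
m_1=(1-\chi(\eta))\frac{|\eta\wedge\zeta|}{|\eta|}\min\Big\{1,\frac{\vr(\eta)}{|\eta|}\Big\}.
\]
For parallel pairs, \eqref{par1} and $\ell(\eta)\le\vr_*^{1/8}|\eta|^{21/16}$ give
\[
\widetilde m_1\le\ell(\zeta)\Big(\frac{\vr(\eta)}{|\eta|}\Big)^{\frac18}\mu^{-\frac14}
+|\zeta|^{\frac78}\frac{\ell(\eta)\vr(\eta)}{|\eta|^{17/8}}
\le\vr_*^{\frac98}\big(\mu^{-\frac38}+w\,\mu^{-\frac{13}{16}}\big).
\]
For transversal pairs,
\[
\widetilde m_1\le|\zeta|^{\frac78}\vr(\eta)^{\frac34}|\eta|^{-\frac78}
\le|\zeta|^{\frac78}\vr_*^{\frac34}\ell(\eta)^{-\frac7{12}}
\le w\,\vr_*^{\frac34}\ell(\eta)^{-\frac58}.
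\]

\smallskip\noindent\emph{The term $F_2$.}
Let $S=\PP(\zeta)-\PP(\xi)$. Since $\PP(\zeta)\wh V(\zeta)=\wh V(\zeta)$,
\[
\PP(\xi)\big(\PP(\zeta)J-J\PP(\xi)\big)\wh V(\zeta)=\PP(\xi)(SJ+JS)\wh V(\zeta).
\]
The norm of $S$ is the sine of the angle between $\xi$ and $\zeta$, that is, $|\eta\wedge\zeta|/(|\xi||\zeta|)$. So we may take
\[
m_2=\chi(\eta)\frac{|\eta\wedge\zeta|^2}{|\eta_1||\xi||\zeta|}.
\]
Let $\mu_0=\min\{|\xi|,\mu\}$. The triangle inequality gives $|\xi||\eta||\zeta|\ge\frac12\mu_0\Lambda^2$. Also $|\eta\wedge\zeta|=|\xi\wedge\zeta|$, so that $|\eta\wedge\zeta|\le\mu_0\Lambda$. By \eqref{chi},
\[
\widetilde m_2\le Cw^{\frac12}\mu^{-\frac34}\frac{|\eta\wedge\zeta|^2}{\mu_0\Lambda^2}.
\]
For parallel pairs we use $|\eta\wedge\zeta|^2\le\Lambda^2\vr_*^{9/8}\mu_0^{7/8}$ and obtain
\[
\widetilde m_2\le Cw^{\frac12}\mu^{-\frac34}\big(|\xi|^{-\frac18}+\mu^{-\frac18}\big)\vr_*^{\frac98}.
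\]
For transversal pairs, $\widetilde m_2\le Cw^{1/2}\mu^{1/4}\le Cw\,\mu^{1/8}$.

\smallskip\noindent\emph{The term $F_3$.}
The commutator produces the factor $\xi_2^2-\zeta_2^2=\eta_2(\eta_2+2\zeta_2)$, and it acts on $\wh u(\zeta)$ only. By \eqref{pt} and \eqref{chi} we may take
\[
m_3=\chi(\eta)\frac{|\eta_2|}{|\eta_1|}|\eta\wedge\zeta|\big(|\eta_2|+\vr(\zeta)\big)
\le Cw^{\frac32}|\eta|^{-\frac12}|\eta\wedge\zeta|\,\vr_*^{\frac18}.
\]
For parallel pairs, \eqref{par1} gives $\widetilde m_3\le Cw^{5/2}\mu^{-3/4}\vr_*^{9/8}$. For transversal pairs,
\[
\widetilde m_3\le Cw^{\frac32}|\eta|^{\frac38}|\zeta|^{\frac78}\vr_*^{\frac18}\le Cw^{\frac52}\vr_*^{\frac34}\ell(\eta)^{-\frac58}.
\]

\smallskip\noindent\emph{The term $\vr\wh Q$.}
Here we take
\[
m_4=\chi(\eta)\vr(\xi)\frac{|\eta\wedge\zeta|}{|\eta_1|}\le Cw^{\frac12}\vr(\xi)|\eta|^{-\frac32}|\eta\wedge\zeta| .
\]
For parallel pairs, \eqref{par1} and \eqref{par2} with $c=\frac18$ give $\widetilde m_4\le Cw^{3/2}\mu^{-7/8}\vr_*^{9/8}$. For transversal pairs we use $\vr(\xi)\le\vr(\zeta)+|\eta|$ to get
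\[
\widetilde m_4\le Cw^{\frac12}\big(\vr(\zeta)+|\eta|\big)|\eta|^{-\frac58}|\zeta|^{\frac78}
\le Cw^2\big(\vr_*^{\frac34}\ell(\eta)^{-\frac58}+\mu^{\frac18}\big).
\]
Thus $m_1,\dots,m_4$ are admissible.

\smallskip\noindent\emph{The terms $F_4$ and $F_5$.}
Let $m_0=|\eta\wedge\zeta|/|\eta|$. By \eqref{par2}, $\widetilde m_0\le2w\,\vr_*^{1/2}\mu^{-3/4}$ for parallel pairs. For transversal pairs, $\widetilde m_0\le w\,\ell(\eta)^{-1/8}$. Lemma \ref{int}(b), (c) then give
\[
|\wh{u\cdot\na V}(\xi)|\le C\delta^2\jp\xi^{-15}\big(\tau^{\frac32}+\tau^{\frac{15}8}\big)\le C\delta^2\jp\xi^{-15}\tau^{\frac32}.
\]
The symbol of $\mathcal T$ is at most $C(1+|\eta|^{-1/2})$. By Lemma \ref{int}(a),
\begin{align*}
|\wh F_4|&\le C\delta^3\tau^{\frac32}\int(1+|\eta|^{-\frac12})\jp\eta^{-15}\jp\zeta^{-19}\Gamma(\zeta)\,d\eta\le C\delta^3\jp\xi^{-15}\tau^{\frac52},\\
|\wh F_5|&\le C\delta^3\tau^{\frac32}\int(1+|\eta|^{-\frac58})\jp\eta^{-20}\Gamma(\eta)\jp\zeta^{-14}\,d\eta\le C\delta^3\jp\xi^{-14}\tau^{\frac52}.
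\end{align*}
Since $\tau\le\min\{1,\vr\}$, this completes the proof of \eqref{Fb} for $(k,\gamma)=(13,0)$.

\smallskip
To regain the lost powers of $\jp\xi$, we use the $H^N$ bound. Peetre's inequality and the Cauchy--Schwarz inequality give
\begin{equation}\label{alg}
|\wh{f_1f_2}(\xi)|\le C\jp\xi^{-n}\|f_1\|_{H^n}\|f_2\|_{H^n},\qquad n\ge0.
\end{equation}
For $|\eta|\le1$ we have $|\wh Y(\eta)|\le C\delta|\eta|^{-5/8}$, which is square integrable there. Hence $\|Y\|_{H^N}\le C\delta\tau^{-1/3}$. Moreover, since $u\cdot\na\theta=\na\cdot(u\theta)$,
\[
\|\mathcal T(u\cdot\na\theta)\|_{H^{N-1}}+\|u\cdot\na V\|_{H^{N-1}}\le C\delta^2\tau^{-\frac23}.
\]
Applying \eqref{alg} to each term of $F$ and to $Q$, we find
\[
|\wh F|+\vr|\wh Q|\le C\delta^2\tau^{-1}\jp\xi^{3-N}\le C\delta^2|\xi|^{-\frac18}\jp\xi^{4-N}\tau^{-\frac98}\vr^{\frac18}.
\]
We take the geometric mean of the case $(13,0)$, with weight $\frac{25}{26}$, and of this bound, with weight $\frac1{26}$. The exponent of $\tau$ becomes $2-\frac{25}{208}$. The exponent of $\jp\xi$ becomes $-(N+321)/26\le-26$. This proves the second case.
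\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The classical energy method (see \cite[Chapter 3]{MB}) applies to \eqref{P}, because the coupling terms cancel and the viscous term has a good sign. It gives a unique maximal solution $V\in C([0,T^*);H^N)$ with $\p_2u\in L^2_{\rm loc}([0,T^*);H^N)$. If $T^*<\infty$, then $\|V(t)\|_{H^N}$ is unbounded as $t\to T^*$.

Let $V_0=(u_0,\theta_0)$. By \eqref{data}, $|\wh V_0|\le C\ve\jp\xi^{-30}$. Duhamel's formula for \eqref{V}, together with \eqref{lin1} and \eqref{alg}, shows that for every $T<T^*$,
\[
|\wh V|+|\p_t\wh V|\le C_T\jp\xi^{-28}\qquad\text{on }[0,T].
\]
The weights in the definition of $Z$, and their time derivatives, are at most $C_T\jp\xi^{23}$. Hence $Z$ is finite and continuous on $[0,T^*)$. By Lemma \ref{duh}(a),
\begin{equation}\label{free}
|e^{tL(\xi)}\wh V_0|_{\xi,t}\le C\ve\,|\xi|^{-\frac18}\jp\xi^{-20}\,\Gamma_0\le C_1\ve\,g .
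\end{equation}
In particular, $Z(0)\le C_1\ve$.

Now assume \eqref{BA}. By \eqref{NF},
\[
\wh V(t)-e^{tL(\xi)}\wh V_0=e^{tL(\xi)}\wh Q(0)-\wh Q(t)+\int_0^te^{(t-s)L(\xi)}\wh F(s)\,ds .
\]
We insert \eqref{Fb}, noting that $\frac{25}{208}<\frac18$. The first term is handled by Lemma \ref{duh}(a) and $\vr(\xi,0)\ge1$. The second is handled by $|\wh Q|_{\xi,t}\le C\jp\xi\vr^{-1}|\wh Q|$, and the third by Lemma \ref{duh}(b). For both pairs $(k,\gamma)$ we obtain
\begin{equation}\label{diff}
|\wh V(t)-e^{tL(\xi)}\wh V_0|_{\xi,t}\le C\delta^2|\xi|^{-\frac18}\jp\xi^{6-k}\,\Gamma_\gamma .
\end{equation}
With $k=26$, \eqref{free} and \eqref{diff} give
\begin{equation}\label{Z}
Z(t)\le C_1\ve+C\delta^2 .
\end{equation}

The pair $(13,0)$ gives the sharp decay of $K$. We have
\[
|\xi_2\wh u|+|\xi_1\xi_2\wh\theta|\le C\jp\xi\vr\,|\wh V|_{\xi,t},\qquad
\vr\,\Gamma_0=\tau\Gamma+\tau^2\vr^{-\frac78}.
\]
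Therefore, by \eqref{free} and \eqref{diff},
\begin{equation}\label{K}
K(t)\le C(\ve+\delta^2)\int|\xi|^{-\frac18}\jp\xi^{-6}\big(\tau\Gamma+\tau^2\ell(\xi)^{-\frac78}\big)d\xi\le C(\ve+\delta^2)\tau^2 .
\end{equation}
Here we used Lemma \ref{int}(a) for the first term. For the second, on $\mathcal C_1$ we have $|\xi|^{-1/8}\ell(\xi)^{-7/8}\le|\xi_1|^{-1/8}|\xi_2|^{-7/8}$, which is integrable against $\jp\xi^{-6}$; the cone $\mathcal C_2$ is symmetric. Lemma \ref{int}(a) also gives
\begin{equation}\label{M}
M(t)\le C\delta\int\jp\xi^2g\,d\xi\le C\delta\tau .
\end{equation}
If $\delta$ is small, then $M\le c_0$ and Proposition \ref{energy} applies. By \eqref{K} and \eqref{M},
\begin{equation}\label{E}
E(t)+\int_0^t\mathcal D\,ds\le C_2\,\ve^2(1+t)^{C(\ve+\delta^2)} .
\end{equation}

Choose $\delta=4\ve\max\{1,C_1,\sqrt{C_2}\}$. Then \eqref{BA} holds strictly at $t=0$. If $\ve_0$ is small, \eqref{Z} and \eqref{E} show that \eqref{BA} implies the same bounds with $\delta/2$ in place of $\delta$. By continuity, \eqref{BA} holds on all of $[0,T^*)$, and hence $T^*=\infty$.

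The estimates \eqref{m3} are \eqref{M} and \eqref{K}, and the second bound in \eqref{m1} is \eqref{E}. Since $\Gamma^2\le\Gamma$ and $\vr^2\Gamma^2=\tau^2(\tau/\vr)^{7/4}$, Lemma \ref{int}(a) gives
\[
\int\jp\xi^{22}g^2\,d\xi\le C\tau,\qquad\int\jp\xi^{22}\vr^2g^2\,d\xi\le C\tau^3 .
\]
With \eqref{pt} and $|\xi_1\xi_2|\le|\xi|\vr$, this proves \eqref{m2}. Interpolation then yields
\[
\|V\|_{H^{N-1}}\le C\|V\|_{L^2}^{\frac1N}\|V\|_{H^N}^{1-\frac1N}\le C\ve(1+t)^{-\frac1{4N}+C\ve},
\]
which gives the first bound in \eqref{m1} after decreasing $\ve_0$.

Finally, let $V_0=aV_*$ with $V_*=(u_*,\theta_*)$ as in the statement. There is $r_*>0$ such that $|\wh V_*|$ is bounded below on the square $[-r_*,r_*]^2$. We integrate the square of the lower bound in \eqref{lin1} over $|\xi_1|\le r_*$, $|\xi_2|\le r_*\tau$, and obtain
\[
\|e^{tL}V_0\|_{L^2}\ge2ca\,\tau^{\frac12}
\]
with $c>0$ depending only on $V_*$. On the other hand, \eqref{diff} with $k=26$ gives $\|V(t)-e^{tL}V_0\|_{L^2}\le Ca^2\tau^{1/2}$. For small $a$, it follows that $\|V(t)\|_{L^2}\ge ca(1+t)^{-1/4}$. The proof of Theorem \ref{main} is complete.
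\end{proof}

\end{document}
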